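\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Few Jumping Numbers Force a Small Log Canonical Model}
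\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an isolated hypersurface singularity of any dimension, we bound the sum of the multiplicities of the divisors on the log canonical model linearly in the number of jumping numbers below one, counted with multiplicity. The same bound holds for the denominators of the jumping numbers, so in each dimension only finitely many lists of jumping numbers have a given length.
\end{abstract}

\maketitle

\section*{Introduction}

The multiplier ideals $\J(\lambda D)$ of a hypersurface $D$ in a smooth complex variety shrink as $\lambda$ grows. The values of $\lambda$ at which they change are the \emph{jumping numbers} of $D$ \cite{ELSV04}. They can be computed from the exceptional divisors of a log resolution, but most of these divisors play no part in the answer. For a plane curve, Smith and Thompson \cite{ST07} found exactly which ones do. They are the divisors that survive on the log canonical model, and such a divisor, if it has multiplicity $a$ in the total transform, always produces the jumping number $1-1/a$. Smith and Thompson conjectured that the log canonical model singles out the relevant divisors in every dimension.

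Half of this picture persists, since the log canonical model always computes the multiplier ideals. The other half does not. Baumers and Veys \cite{BV18} found a divisor on the log canonical model of a surface in a threefold that contributes no jumping number, and we will see that this happens even for isolated singularities. How much of the log canonical model can be hidden from the jumping numbers in this way?

In this paper we show that, up to a constant factor, nothing is hidden. Let $\delta$ be the number of jumping numbers in $(0,1)$, counted with multiplicity, of an isolated hypersurface singularity in $\C^n$. Theorem~\ref{main} says that the multiplicities of \emph{all} the exceptional divisors on the log canonical model, relevant or not, add up to at most $C\delta$, where $C$ depends only on $n$. So the mere number of jumping numbers bounds their denominators. The same quantity $C\delta$ bounds the order of any finite linear group fixing the equation. It also bounds the Milnor number, after a perturbation that changes neither the log canonical model nor the multiplier ideals below one. Finally, any set of divisors on the model that suffices to compute these multiplier ideals carries a definite fraction of its volume. In this sense the conjecture of Smith and Thompson is true for a positive proportion of the model. All of these linear bounds have the best possible order of growth.

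For an isolated singularity, the jumping numbers in $(0,1)$ are the spectral numbers in that interval (see \cite{Bud03}), so $\delta$ is at most the geometric genus when $n\geq3$. The classical way to bound their denominators is through the degree of the characteristic polynomial of the monodromy, which is the Milnor number. That gives no bound in terms of $\delta$, because the Milnor number is unbounded already when $\delta=1$. Our bounds are closer in spirit to the theorems of Wiman and Hurwitz on automorphisms of curves. Our finiteness statement complements the ascending chain condition for log canonical thresholds \cite{dFEM10}, which allows infinite decreasing sequences.

The proof passes through the volume of the log canonical model, an invariant that goes back to Wahl \cite{Wah90} for surface singularities. Comparing a volume with a genus is a classical theme, and here it comes down to Lech's inequality \cite{Lec60}. The deep ingredient is the theorem of Hacon, McKernan and Xu \cite{HMX14} on volumes of pairs, which we apply to each exceptional divisor separately. Our treatment of symmetries follows their proof of the Hurwitz bound for varieties of general type \cite{HMX13}. The perturbation argument is modelled on the $\m$-adic constancy of log canonical thresholds \cite{dFEM10} and on Teissier's use of integral dependence on the Jacobian ideal \cite{Tei73}.

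One can also ask which divisors are relevant for the Bernstein--Sato polynomial or for Igusa's zeta function. Budur, Shi and Zuo \cite{BSZ26} recently proved that every divisor on the log canonical model gives a root of the Bernstein--Sato polynomial. We do not settle the question for zeta functions, which is bound up with the monodromy conjecture. Our results have two further limitations: the constants are not explicit, and the non log canonical locus is assumed to be a point.

\section{Preliminaries.}

We work over $\C$. Fix $n\geq 2$ and a nonzero polynomial $f\in\C[x_1,\dots,x_n]$ vanishing at the origin. Let $X\subset\A^n$ be an affine neighborhood of the origin, which we shrink when convenient, and let $D$ be the divisor of $f$ on $X$. We write $(\O,\m)$ for the local ring of $X$ at the origin. Throughout the paper we assume that
\begin{equation}\label{hyp}
\text{$(X,D)$ is log canonical away from the origin, but not at the origin.}
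\end{equation}
In particular $D$ is reduced. Every isolated hypersurface singularity with a jumping number less than one satisfies \eqref{hyp}.

For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy, that is, one more than its coefficient in the relative canonical divisor.

\begin{definition}
For a rational number $\lambda\geq0$, the \emph{multiplier ideal} of $\lambda D$ at the origin is
\[
\J(\lambda D)=\{g\in\O \mid \ord_F(g)+A(F)>\lambda\ord_F(f)\text{ for all }F\},
\]
where $F$ runs over the prime divisors whose center contains the origin (see \cite[Chapter~9]{Laz04}). For $\lambda>0$, write $\J^-(\lambda D)$ for the common value of $\J((\lambda-\epsilon)D)$ for small $\epsilon>0$. We call $\lambda$ a \emph{jumping number} if $\J^-(\lambda D)\neq\J(\lambda D)$. If $\lambda<1$, its \emph{multiplicity} is the length of $\J^-(\lambda D)/\J(\lambda D)$.
\end{definition}

The jumping numbers are periodic with period one, so we concentrate on those in $(0,1)$. By \eqref{hyp}, the ideal $J=\J^-(D)$ is $\m$-primary. Its colength
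\[
\delta=\dim_\C \O/J
\]
is the number of jumping numbers in $(0,1)$, counted with multiplicity.

\begin{definition}
The \emph{log canonical model} of $(X,D)$ is a projective birational morphism $\pi:Y\to X$, with $Y$ normal, having the following property. If $\Delta$ is the sum of the proper transform $\widetilde D$ and all the exceptional prime divisors $E_1,\dots,E_r$, then $(Y,\Delta)$ is log canonical and $K_Y+\Delta$ is $\pi$-ample.
\end{definition}

This model exists and is unique \cite[Theorem~1.1]{OX12}. By uniqueness, $\pi$ is an isomorphism away from the origin, so each $E_i$ is projective. Put
\[
a_i=\ord_{E_i}(f),\qquad \nu_i=A(E_i).
\]
We use the form $dx_1\wedge\dots\wedge dx_n$ to define all canonical divisors over $X$. Then $K_Y+\Delta$ is the $\Q$-Cartier divisor
\[
L=\widetilde D+\sum_i\nu_iE_i=\pi^*D-P,\qquad\text{where }P=\sum_i(a_i-\nu_i)E_i .
\]
The divisor $-P$ is exceptional and $\pi$-ample, and it is nonzero by \eqref{hyp}. The negativity lemma \cite[Lemma~3.39]{KM98} therefore gives $a_i>\nu_i$ for every $i$. The \emph{volume} of $E_i$ is the positive rational number
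\[
v_i=L^{n-1}\cdot E_i .
\]

The following lemma is the true half of the conjecture of Smith and Thompson. It is essentially known (see the appendix by Smith and Tucker to \cite{BV18}), and we include the short proof.

\begin{lemma}\label{compute}
For $0<\lambda<1$,
\[
\J(\lambda D)=\{g\in\O\mid \ord_{E_i}(g)>\lambda a_i-\nu_i\text{ for }i=1,\dots,r\}.
\]
\end{lemma}

\begin{proof}
The left side is contained in the right by definition. Let $g\neq0$ lie in the right side, and consider the $\Q$-Cartier divisor
\begin{equation}\label{Gg}
G_g=\pi^*\Div(g)+L-\lambda\pi^*D .
\end{equation}
It is effective, and its coefficient along each component of $\pi^*D$ is positive. Hence $G_g\geq\eta\,\pi^*D$ for some rational $\eta>0$. That $(Y,\Delta)$ is log canonical means that $A(F)\geq\ord_F(L)$ for every $F$. So
\[
\ord_F(g)+A(F)-\lambda\ord_F(f)\geq\ord_F(G_g)\geq\eta\ord_F(f).
\]
This is positive when $\ord_F(f)>0$. When $\ord_F(f)=0$, the left side is positive because $A(F)>0$.
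\end{proof}

It follows that, for $0<\lambda\leq1$, the ideal $\J^-(\lambda D)$ is defined by the weak inequalities $\ord_{E_i}(g)\geq\lambda a_i-\nu_i$. In particular $J$ is the stalk of $\pi_*\O_Y(-P)$, and the denominator of every jumping number divides some $a_i$.

\begin{example}\label{newton}
Suppose that $f$ is convenient and nondegenerate with respect to its Newton polyhedron $\Gamma$. Near the origin, $(X,D)$ then has a toric log resolution that is an isomorphism away from the origin \cite{Var76}. Computing on this resolution, one finds that the part of degree $m$ of the log canonical ring is generated by the monomials $x^u$ with $u+m(1,\dots,1)\in m\Gamma$. So $Y$ is given by the normal fan of the polyhedron $\Gamma\cap\{u_1,\dots,u_n\geq1\}$. The $E_i$ correspond to the facets of $\Gamma$ that contain a point with all coordinates greater than one.

For instance, take $f=x^3+x^2y^3+y^{9+p}+z^2$ with $p\geq1$. Its Milnor number is $16+p$. Only one of the two compact facets qualifies, the one with normal vector $(6,2,9)$. Thus $r=1$, $a_1=18$ and $\nu_1=17$. The only jumping number below one is $\frac{17}{18}$, and $\delta=1$ for every $p$.
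\end{example}

\section{Sufficient Sets of Divisors}

In this section we make precise what it means for a part of the log canonical model to account for all the jumping numbers.

\begin{definition}\label{sufficient}
A subset $S\subset\{1,\dots,r\}$ is \emph{sufficient} if, for all $0<\lambda<1$,
\[
\J(\lambda D)=\{g\in\O\mid \ord_{E_i}(g)>\lambda a_i-\nu_i\text{ for all }i\in S\}.
\]
\end{definition}

The whole set is sufficient, by Lemma~\ref{compute}. If $E_i$ contributes a jumping number below one in the sense of \cite[Definition~2.1]{ST07}, then some function violates the inequality for $E_i$ and no other, so $i$ lies in every sufficient set. The theorem of Smith and Thompson therefore shows that, for plane curves, no proper subset is sufficient. This fails in dimension three, as the following variation on the counterexample of \cite{BV18} shows.

\begin{example}\label{slab}
Let $f$ be a general linear combination of
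\[
x^2y^2z^3,\quad x^3y^2z^2,\quad x^3y^3z,\quad x^8,\quad y^8,\quad z^8 .
\]
It is convenient and nondegenerate, so it has an isolated singularity at the origin. The triangle $\tau$ with vertices $(2,2,3)$, $(3,2,2)$ and $(3,3,1)$ is a facet of $\Gamma$ with normal vector $(1,1,1)$. By Example~\ref{newton}, the divisor $E_1$ obtained by blowing up the origin lies on the log canonical model.

We claim that the remaining divisors are sufficient. All the valuations involved are monomial, so it is enough to test a monomial $x^{q_1-1}y^{q_2-1}z^{q_3-1}$. Let $t$ be the number for which $q/t$ lies on the boundary of $\Gamma$. If $t\geq1$, the monomial lies in $\J(\lambda D)$ for all $\lambda<1$. If $t<1$, then all coordinates of $q/t$ exceed one, so every facet through $q/t$ gives a divisor on $Y$. Each of these divisors excludes the monomial from $\J(\lambda D)$ exactly when $\lambda\geq t$. Thus $E_1$ is needed only if $q/t$ lies in the relative interior of $\tau$. But there the difference of the first two coordinates lies strictly between $0$ and $1$, which would give $0<q_1-q_2<1$.
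\end{example}

So we cannot hope to find a jumping number for each divisor separately. We will compare the totals instead.

\section{The Size of the Log Canonical Model}

This section is devoted to our main result.

\begin{theorem}\label{main}
For each $n\geq2$ there is a constant $C$ such that the following statements hold for every polynomial $f$ in $n$ variables satisfying \eqref{hyp}.
\begin{enumerate}
\item We have $a_1+\dots+a_r\leq C\delta$. In particular, the log canonical model has at most $C\delta$ exceptional divisors, and every jumping number has denominator at most $C\delta$.
\item For every sufficient set $S$,
\[
\frac1C\sum_{i=1}^r a_iv_i\;\leq\;\delta\;\leq\;C\sum_{i\in S}a_iv_i .
\]
\item Every finite subgroup of $\GL_n(\C)$ that fixes $f$ has order at most $C\delta$.
\item There is a polynomial $f'$, with an isolated singularity of Milnor number at most $C\delta$ at the origin, that has the same log canonical model $Y$, the same multiplicities $a_i$, and the same multiplier ideals for all $\lambda<1$.
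\end{enumerate}
\end{theorem}

We begin by restricting $L$ to the exceptional divisors. Put $d=n-1$, and let $Z_i$ be the normalization of $E_i$. By adjunction \cite[Section~4.1]{Kol13},
\[
L|_{Z_i}\sim_\Q K_{Z_i}+\Theta_i ,
\]
where $\Theta_i$ is the different of $\Delta-E_i$. The pair $(Z_i,\Theta_i)$ is log canonical. Since $\Delta$ is reduced, the coefficients of $\Theta_i$ are \emph{standard}, meaning that they lie in $\{1-1/k\mid k\geq1\}\cup\{1\}$. The divisor $K_{Z_i}+\Theta_i$ is ample, and its volume is $v_i$. The standard coefficients satisfy the descending chain condition, so we can use the following theorem.

\begin{theorem}[{\cite[Theorem~1.3]{HMX14}}]\label{hmx}
Fix $d\geq1$ and a set $I\subset[0,1]$ satisfying the descending chain condition. There are a real number $v_0>0$ and an integer $m_0>0$ with the following property. If $(Z,\Theta)$ is a projective log canonical pair of dimension $d$ with coefficients in $I$, and $K_Z+\Theta$ is big, then $\vol(K_Z+\Theta)\geq v_0$ and $|\lfloor m_0(K_Z+\Theta)\rfloor|$ defines a birational map.
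\end{theorem}

From now on, $v_0$ and $m_0$ are the constants for dimension $d$ and standard coefficients. Thus
\begin{equation}\label{vmin}
v_i\geq v_0\quad\text{for all }i .
\end{equation}
We also need a known consequence of Theorem~\ref{hmx} (compare \cite[Section~7]{HMX14}).

\begin{lemma}\label{beta}
There is a rational number $0<\beta<1$, depending only on $d$, such that $K_Z+\beta\Theta$ is big whenever $(Z,\Theta)$ is a projective log canonical pair of dimension $d$ with standard coefficients and $K_Z+\Theta$ is big.
\end{lemma}

\begin{proof}
Pass to a log resolution, and take as boundary the proper transform of $\Theta$ plus the reduced exceptional divisor. The log canonical divisor is still big, and the push-forward of a big divisor is big. So we may assume that $Z$ is smooth and that $\Theta$ has simple normal crossing support.

If the lemma fails, then for each $k\geq2$ there is such a pair with $K_{Z}+(1-1/k)\Theta$ not big. By continuity of the volume, there is a rational number $t_k$ with $1-1/k<t_k<1$ and $0<\vol(K_Z+t_k\Theta)<1/k$. After passing to a subsequence, the $t_k$ increase. The products of the $t_k$ with the standard coefficients then satisfy the descending chain condition, and we contradict Theorem~\ref{hmx}.
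\end{proof}

The first step of the proof shows that $a_i-\nu_i$ is not only positive, but is a definite fraction of $a_i$. This is special to the divisors on the log canonical model. In Example~\ref{newton}, the divisor given by the second facet has ratio $1-1/(18+2p)$ of log discrepancy to multiplicity.

\begin{lemma}\label{gap}
We have $\nu_i<\beta a_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $\lambda<1$ be the largest of the ratios $\nu_i/a_i$, and suppose that it is attained for $i=1$. The $\Q$-Cartier divisor
\[
M=L-\lambda\pi^*D=(1-\lambda)\widetilde D+\sum_{i>1}(\nu_i-\lambda a_i)E_i
\]
is $\Q$-linearly equivalent to $L$. It does not contain $E_1$, and $M\leq(1-\lambda)\widetilde D$.

For small rational $\epsilon>0$ the pair $(Y,\Delta-\epsilon\pi^*D)$ is Kawamata log terminal, because $Y$ is smooth outside $\Delta$. Hence $Y$ has quotient singularities in codimension two. In particular, every component of $\Delta$ is $\Q$-Cartier at the generic point of each prime divisor of $E_1$. At these points the different is the sum of $(\Delta-E_1)|_{Z_1}$ and an effective divisor. Therefore
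\[
M|_{Z_1}\leq(1-\lambda)\widetilde D|_{Z_1}\leq(1-\lambda)\Theta_1 .
\]
It follows that
\[
K_{Z_1}+\lambda\Theta_1\sim_\Q M|_{Z_1}-(1-\lambda)\Theta_1\leq0 .
\]
As $\dim Z_1\geq1$, this divisor is not big. Lemma~\ref{beta} gives $\lambda<\beta$.
\end{proof}

Next we bring in the jumping numbers. Write $e(\fb)$ for the Samuel multiplicity of an $\m$-primary ideal $\fb$. Lech's inequality \cite{Lec60} for the regular local ring $\O$ says that $e(\fb)\leq n!\dim_\C\O/\fb$. In particular,
\begin{equation}\label{lech}
e(J)\leq n!\,\delta .
\end{equation}
Choose $m>0$ so that $-mP$ is Cartier and $\pi$-generated, and let $J_m$ be the stalk of $\pi_*\O_Y(-mP)$. Then $J_m\O_Y=\O_Y(-mP)$. Since $-P$ and $L$ are linearly equivalent,
\[
e(J_m)=-(-mP)^n=m^n\,L^{n-1}\cdot P=m^n\sum_i(a_i-\nu_i)v_i .
\]
On the other hand $J^m\subset J_m$, so that $e(J_m)\leq m^ne(J)$. Together with \eqref{lech} and Lemma~\ref{gap}, this gives
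\begin{equation}\label{upper}
\sum_{i=1}^r a_iv_i\;\leq\;\frac1{1-\beta}\sum_{i=1}^r(a_i-\nu_i)v_i\;\leq\;\frac{n!}{1-\beta}\,\delta .
\end{equation}
This is the first inequality in (2). Combining it with \eqref{vmin}, we get
\[
\sum_{i=1}^r a_i\leq\frac{n!}{(1-\beta)v_0}\,\delta .
\]
The denominator of each jumping number divides some $a_i$, so (1) is proved.

For the second inequality in (2), we bound the part of a jump that a single divisor can detect. For $0<\lambda<1$, set
\[
T_{i,\lambda}=\J^-(\lambda D)\big/\{g\in\J^-(\lambda D)\mid\ord_{E_i}(g)>\lambda a_i-\nu_i\}.
\]

\begin{lemma}\label{one}
We have $\dim_\C T_{i,\lambda}\leq C_1v_i$, where $C_1=(m_0+1)^d+d/v_0$.
\end{lemma}

\begin{proof}
We may assume that some $g_0\in\J^-(\lambda D)$ has order exactly $\lambda a_i-\nu_i$ along $E_i$. For each nonzero $g\in\J^-(\lambda D)$, the divisor $G_g$ of \eqref{Gg} is effective. It contains $E_i$ if and only if $g$ vanishes in $T_{i,\lambda}$. So $G=G_{g_0}|_{Z_i}$ is an effective $\Q$-divisor with $G\sim_\Q K_{Z_i}+\Theta_i$.

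The function $g/g_0$ is regular at the generic point of $E_i$, and its restriction $\varphi$ to $Z_i$ is zero exactly when $g$ vanishes in $T_{i,\lambda}$. Otherwise $\Div(\varphi)+G=G_g|_{Z_i}\geq0$. Thus $T_{i,\lambda}$ embeds in $H^0(Z_i,\lfloor G\rfloor)$.

Choose $H\in|\lfloor m_0(K_{Z_i}+\Theta_i)\rfloor|$, and let $h=h^0(Z_i,H+\lfloor G\rfloor)$, so that $\dim T_{i,\lambda}\leq h$. By Theorem~\ref{hmx}, the linear system $|H+\lfloor G\rfloor|$ maps $Z_i$ birationally onto a nondegenerate subvariety of $\P^{h-1}$. The degree of this subvariety is at least $h-d$, and at most $\vol(H+\lfloor G\rfloor)\leq(m_0+1)^dv_i$. The lemma now follows from \eqref{vmin}.
\end{proof}

If $S$ is sufficient, the natural map
\[
\J^-(\lambda D)/\J(\lambda D)\longrightarrow\bigoplus_{i\in S}T_{i,\lambda}
\]
is injective. The space $T_{i,\lambda}$ vanishes unless $\lambda a_i$ is an integer, which happens for fewer than $a_i$ values of $\lambda$ in $(0,1)$. Summing over $\lambda$ gives $\delta\leq C_1\sum_{i\in S}a_iv_i$, and (2) is proved.

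We turn to (3). Let $\Sigma\subset\GL_n(\C)$ be a finite group fixing $f$. We may take $X$ to be $\Sigma$-invariant, and then $\Sigma$ acts on $(Y,\Delta)$ by uniqueness. Let $\Sigma_1$ be the stabilizer of $E_1$, and let $\Sigma_0\subset\Sigma_1$ be the subgroup acting trivially on $E_1$. In characteristic zero, $\Sigma_0$ acts on the cotangent line of the discrete valuation ring $\O_{Y,E_1}$ through a faithful character $\chi$. Since $f$ is invariant, $\chi^{a_1}=1$. So $|\Sigma_0|\leq a_1$.

The group $\Sigma_1/\Sigma_0$ acts faithfully on $(Z_1,\Theta_1)$. Let $q:Z_1\to Z'$ be the quotient map, and write $K_{Z_1}+\Theta_1=q^*(K_{Z'}+\Theta')$. A divisor with coefficient $\theta$ and ramification index $k$ maps to one with coefficient $1-(1-\theta)/k$. So $\Theta'$ again has standard coefficients, and $(Z',\Theta')$ is log canonical \cite[Proposition~5.20]{KM98}. Its volume is $v_1/|\Sigma_1/\Sigma_0|$, and therefore $|\Sigma_1/\Sigma_0|\leq v_1/v_0$. The orbit of $E_1$ consists of $[\Sigma:\Sigma_1]$ divisors, all with the same multiplicity and volume. Hence
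\[
|\Sigma|\leq[\Sigma:\Sigma_1]\,\frac{a_1v_1}{v_0}\leq\frac1{v_0}\sum_{i=1}^r a_iv_i ,
\]
and (3) follows from \eqref{upper}.

It remains to prove (4). For this we need to know which perturbations of $f$ leave the log canonical model alone.

\begin{lemma}\label{perturb}
Let $\fc\subset\C[x_1,\dots,x_n]$ be an ideal whose only zero is the origin, such that $\ord_{E_i}(\fc)>a_i$ for all $i$. Let $f'$ be a general linear combination of a finite set of generators of $\fb=(f)+\fc$. Then $f'$ has an isolated singularity at the origin, with Milnor number at most $e(\fc)$. It has the same log canonical model $Y$, the same multiplicities $a_i$, and the same multiplier ideals for $\lambda<1$ as $f$.
\end{lemma}

\begin{proof}
Let $\rho:W\to Y$ be a log resolution of $(Y,\Delta)$ and of $\fb\O_Y$. Write
\[
\fb\O_W=\O_W(-B),\qquad K_W+\Delta_W=\rho^*L .
\]
The coefficients of $\Delta_W$ are at most one, and $\Div_W(f)\geq B$. By Bertini's theorem, the divisor $D'$ of $f'$ is smooth away from the origin, and $\Div_W(f')=B+H$. Here $H$ is smooth and transverse to all strata of the normal crossing divisor formed by $\Div_W(f)$ and the exceptional divisors.

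The coefficient of $E_i$ in $B$ is $a_i$, so $\ord_{E_i}(f')=a_i$. Put $\Delta'=\widetilde{D'}+\sum_iE_i$. Then $K_Y+\Delta'=L+\Div_Y(f'/f)$ is $\Q$-Cartier and $\pi$-ample. Its pullback to $W$ is $K_W+\Delta'_W$, where
\[
\Delta'_W=\Delta_W-(\Div_W(f)-B)+H .
\]
This divisor has normal crossing support and coefficients at most one. So $(Y,\Delta')$ is log canonical, and $Y$ is the log canonical model of $(X,D')$. Since $a_i>\nu_i$, the polynomial $f'$ satisfies \eqref{hyp}. By Lemma~\ref{compute}, it has the same multiplier ideals as $f$ for $\lambda<1$.

Now let $\Jac(f')$ be the ideal generated by the partial derivatives of $f'$, and let $w\in W$ lie over the origin. In suitable local coordinates centered at $w$,
\[
f'=z_1^{b_1}\cdots z_k^{b_k}\,u ,
\]
where $k\geq1$, the exponents are positive, and the monomial $z^b$ generates $\fb\O_W$. Either $u$ is a unit, or $k<n$ and $u=z_n$. In the first case $z_1\,\partial f'/\partial z_1$ is a unit times $z^b$, and in the second $\partial f'/\partial z_n=z^b$. By the chain rule, both expressions lie in $\Jac(f')\O_W$. So $\fb\O_W\subset\Jac(f')\O_W$ near the fiber over the origin, which means that $\fb\O$ lies in the integral closure of $\Jac(f')\O$. As $\Jac(f')\O$ is generated by a system of parameters, the Milnor number of $f'$ equals $e(\Jac(f'))\leq e(\fb)\leq e(\fc)$.
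\end{proof}

Fix an integer $N\geq1/(1-\beta)$. By Lemma~\ref{gap},
\begin{equation}\label{JN}
\ord_{E_i}(J^N)\geq N(a_i-\nu_i)>a_i\quad\text{for all }i .
\end{equation}
So Lemma~\ref{perturb} applies to the contraction of $J^N$ to the polynomial ring. By \eqref{lech}, the resulting $f'$ has Milnor number at most $N^ne(J)\leq N^nn!\,\delta$. This proves (4), and the proof of Theorem~\ref{main} is complete. \qed

\medskip

The multiplicities of the jumping numbers can be removed from the statement, at the cost of linearity. We also get a substitute for the jumping number $1-1/a_i$ of Smith and Thompson, valid even when $E_i$ is irrelevant.

\begin{corollary}\label{finite}
Suppose that $f$ satisfies \eqref{hyp} and has exactly $j$ distinct jumping numbers in $(0,1)$. Let $C$ and $N$ be the constants above.
\begin{enumerate}
\item We have $\delta\leq j^n$ and $a_1+\dots+a_r\leq Cj^n$. Thus, for fixed $n$ and $j$, there are only finitely many possibilities for the jumping numbers, for their multiplicities, and for the collection of pairs $(a_i,\nu_i)$.
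\item The variety $Y$ is the log canonical model of a polynomial of degree at most $Nj$.
\item Some jumping number $\lambda$ satisfies
\[
1-\left(\frac{C}{a_1+\dots+a_r}\right)^{1/n}\leq\lambda<1 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For $k\geq0$, put
\[
t_k=\min_i\frac{\nu_i+k\ord_{E_i}(\m)}{a_i}.
\]
This sequence is positive, strictly increasing, concave and unbounded, and $t_0<1$. Let $\ell\geq1$ be the least integer with $t_\ell\geq1$. By Lemma~\ref{compute}, for $\lambda<1$ we have $\m^k\subset\J(\lambda D)$ if and only if $\lambda<t_k$. So $t_0,\dots,t_{\ell-1}$ are distinct jumping numbers, and $\m^\ell\subset J$. Hence $\ell\leq j$ and $\delta\leq\ell^n$, and (1) follows from Theorem~\ref{main}.

By \eqref{JN}, Lemma~\ref{perturb} applies to the ideal generated by the monomials of degree $N\ell$. As generators of $\fb$ we may take these monomials together with the part of $f$ of degree less than $N\ell$. This gives (2).

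Finally, concavity gives $t_{\ell-1}\geq\frac{\ell-1}{\ell}\,t_\ell\geq1-1/\ell$. Since $\ell^n\geq\delta\geq(a_1+\dots+a_r)/C$, the jumping number $t_{\ell-1}$ satisfies (3).
\end{proof}

\begin{remark}
The bounds of Theorem~\ref{main} cannot be made sublinear. Take $f=x_1^{p_1}+\dots+x_n^{p_n}$, with the $p_i$ large and pairwise coprime. By Example~\ref{newton}, there is a single exceptional divisor, and its multiplicity is $a_1=p_1\cdots p_n$. This is also the denominator of the smallest jumping number $\sum1/p_i$, and the order of the group of diagonal symmetries of $f$. On the other hand, $\delta$ is the number of positive integer solutions of $\sum q_i/p_i<1$, which is at most $a_1/n!$. As for (4), the Milnor number of $f'$ is at least $\delta$, since it counts all the spectral numbers.
\end{remark}

\section{Some speculation about sharper and more general statements.}

Our constants come from Theorem~\ref{hmx}, and the proof gives no value for them. For plane curves, the cusp has $\delta=1$ and a jumping number with denominator $6$. For surfaces, $x^2+y^3+z^{11}$ has $\delta=1$ and the jumping number $\frac{61}{66}$. It is tempting to guess that the denominators are at most $66\,\delta$ for all isolated singularities in $\C^3$, but we have no proof. Nor do we know the best exponents in Corollary~\ref{finite}. For plane curves, \cite{ST07} provides the jumping number $1-1/a_i$, which is much closer to one than our estimate guarantees when a single $a_i$ dominates the sum.

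Without the hypothesis \eqref{hyp}, the log canonical model can have divisors over special points of a positive dimensional non log canonical locus. The ideal $J$ then has infinite colength, and our argument says nothing about these divisors. Is their number bounded in terms of the dimension and the number of distinct jumping numbers?

Finally, a rational hypersurface singularity has no jumping numbers below one, and its log canonical model is $X$ itself. The role of the first jumping number is then played by the minimal exponent $\widetilde\alpha$. One may ask whether, for an isolated singularity, the denominator of $\widetilde\alpha$ is bounded linearly by the number of spectral numbers between $\widetilde\alpha$ and the next integer. An argument like ours would require a birational model that computes $\widetilde\alpha$. Whether $\widetilde\alpha$ is the ratio of log discrepancy to multiplicity for some divisor on every log resolution is a question recorded in \cite{CM25}, and we are unable to answer it.

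\begin{thebibliography}{dFEM10}

\bibitem[BV18]{BV18}
Hans Baumers and Willem Veys, \emph{Contribution of jumping numbers by exceptional divisors}, with an appendix by Karen~E. Smith and Kevin Tucker, J. Algebra (2018).

\bibitem[Bud03]{Bud03}
Nero Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. \textbf{327} (2003), 257--270.

\bibitem[BSZ26]{BSZ26}
Nero Budur, Quan Shi, and Huaiqing Zuo, \emph{The monodromy conjecture for remarkable poles}, preprint, 2026, arXiv:2611.30999.

\bibitem[CM25]{CM25}
Qianyu Chen and Mircea Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, preprint, 2025, arXiv:2502.07233.

\bibitem[dFEM10]{dFEM10}
Tommaso de~Fernex, Lawrence Ein, and Mircea Musta\c{t}\u{a}, \emph{Shokurov's ACC conjecture for log canonical thresholds on smooth varieties}, Duke Math. J. \textbf{152} (2010), 93--114.

\bibitem[ELSV04]{ELSV04}
Lawrence Ein, Robert Lazarsfeld, Karen~E. Smith, and Dror Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

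\bibitem[HMX13]{HMX13}
Christopher~D. Hacon, James McKernan, and Chenyang Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. (2) \textbf{177} (2013), 1077--1111.

\bibitem[HMX14]{HMX14}
Christopher~D. Hacon, James McKernan, and Chenyang Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[Kol13]{Kol13}
J\'anos Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol. 200, Cambridge University Press, Cambridge, 2013.

\bibitem[KM98]{KM98}
J\'anos Koll\'ar and Shigefumi Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol. 134, Cambridge University Press, Cambridge, 1998.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry. II}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~49, Springer-Verlag, Berlin, 2004.

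\bibitem[Lec60]{Lec60}
Christer Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem[OX12]{OX12}
Yuji Odaka and Chenyang Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012), 325--334.

\bibitem[ST07]{ST07}
Karen~E. Smith and Howard~M Thompson, \emph{Irrelevant exceptional divisors for curves on a smooth surface}, Algebra, geometry and their interactions, Contemp. Math., vol. 448, Amer. Math. Soc., Providence, RI, 2007, pp.~245--254.

\bibitem[Tei73]{Tei73}
Bernard Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Singularit\'es \`a Carg\`ese, Ast\'erisque, vol.~7--8, Soc. Math. France, Paris, 1973, pp.~285--362.

\bibitem[Var76]{Var76}
A.~N. Varchenko, \emph{Zeta-function of monodromy and Newton's diagram}, Invent. Math. \textbf{37} (1976), 253--262.

\bibitem[Wah90]{Wah90}
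Jonathan Wahl, \emph{A characteristic number for links of surface singularities}, J. Amer. Math. Soc. \textbf{3} (1990), 625--637.

\end{thebibliography}

\end{document}
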